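\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bP}{\mathsf{P}}
\newcommand{\bQ}{\mathsf{Q}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\bm}{\mathsf{m}}
\newcommand{\arm}{\mathsf{a}}
\newcommand{\leg}{\mathsf{l}}
\newcommand{\bGm}{\mathbf{\Gamma}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Wreath Macdonald polynomials and the connection problem
for the quantum differential equation}
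\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

Quantum multiplication by the divisor on the Hilbert scheme of $n$ points in $\C^2$ defines a linear differential equation in a variable $q$, with parameters $t_1$ and $t_2$. It is known as the quantum differential equation, or QDE. Okounkov and Pandharipande \cite[Theorem 4]{OP} solved its connection problem between $q=0$ and $q=-1$: solutions that leave $q=0$ as Jack polynomials reach $q=-1$ as Macdonald polynomials, up to $\Gamma$-factors. We extend their theorem in two directions.

First, we replace the plane by the minimal resolution $\mathcal A_{\ell-1}$ of $\C^2/\Z_\ell$. The QDE, computed in \cite{MOb}, is then a system on an $\ell$-dimensional torus. The role of $q=0$ is shared by many points at infinity, or \emph{cusps}, one for each chamber of an affine root arrangement. The role of $q=-1$ passes to the point associated with the orbifold $[\C^{2n}/(\Z_\ell\wr S_n)]$. We prove that for all $\ell$ and $n$, and for every cusp, the connection matrix consists of explicit $\Gamma$-factors and Haiman's \emph{wreath Macdonald polynomials}. This is Theorem \ref{Torb}.

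Second, we allow the endpoint to be any regular point of the compact torus. For the plane, this means any nonsingular $q$ with $|q|=1$. The $\Gamma$-factor becomes an explicit infinite product of matrices. The Macdonald polynomials become rational functions that are obtained from them by a finite recursion. This is Theorem \ref{Tall}.

Both results rest on a closed formula for the operator that shifts $t_1-t_2$. We prove it by a computation with free fermions. The only deeper input to the connection formulas is Macdonald's norm formula. In particular, for $\ell=1$ we obtain a proof without Gromov-Witten or Donaldson-Thomas theory, as was hoped for in \cite{OP}.

The method needs $t_1$ and $t_2$ to be independent, so it does not apply to surfaces of types $D$ and $E$. We also leave open the connection to the singular points of the compact torus.

\subsection{Fock space and fermions}

Fix $\ell\ge1$. Let $\cF$ be the polynomial ring in the power sums $p_k^i$, where $k>0$ and $1\le i\le\ell$. We set
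$$
\alpha^i_{-k}=p^i_k\,,\qquad \alpha^i_k=k\,\frac{\partial}{\partial p^i_k}\,,\qquad
\alpha_{\pm k}=\sum_i\alpha^i_{\pm k}\,.
$$
The products of Schur functions $s_\lambda$, indexed by tuples of partitions $\lambda=(\lambda^1,\dots,\lambda^\ell)$, form a basis, which we declare orthonormal. We fix $n\ge1$ and let $V$ be the span of the $s_\lambda$ with $n$ boxes in total.

A \emph{site} is a pair $x=(i,k)$ with $k\in\Z$. We call $i$ its row and put $x+r=(i,k+r)$. The boson-fermion correspondence identifies $s_\lambda$ with the state whose occupied sites are $(i,\lambda^i_j-j)$, $j\ge1$. The operator $E_{xy}=\psi_x\psi_y^*$ moves a particle from $y$ to $x$, and $\alpha^i_{-k}$ is the sum of $E_{x+k,x}$ over row $i$. A box of $\lambda$ with hook length $h$ is the same as an occupied site $x$ for which $x-h$ is vacant.

\subsection{The QDE}

The independent variables are $u=(u_1,\dots,u_\ell,\tau)$. For $x=(i,k)$ we put $u_x=u_i+k\tau$. A \emph{root} $\beta$ is a pair of distinct sites $(x,y)$, taken up to a simultaneous shift, and $-\beta=(y,x)$. We also write $\beta$ for the linear function
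$$
u_x-u_y=u_i-u_j+m\tau\,.
$$
The root is real if $i\ne j$ and imaginary if $i=j$. It is positive if $m>0$, or if $m=0$ and $i<j$. For $r\neq0$, define
\begin{equation}\label{X}
X_{\beta,r}=\sum_{(x,y)\in\beta}E_{x+r,y+r}\,E_{yx}
=-\sum_{(x,y)\in\beta}E_{x+r,x}\,E_{y,y+r}\,.
\end{equation}
For $\beta>0$, let $D_\beta=D_{-\beta}=\sum_{(x,y)\in\beta}E_{xy}E_{yx}$. This diagonal operator counts the pairs $(x,y)\in\beta$ with $x$ occupied and $y$ vacant, and we denote its eigenvalues by $D_\beta(\lambda)$. We set $X_{\beta,0}=D_\beta$ and
$$
C_\beta=\sum_{r\in\Z}X_{\beta,r}\,.
$$
For $\beta>0$ this is the product $e_\beta e_{-\beta}$ of the root vectors $e_\beta=\sum_{(x,y)\in\beta}E_{xy}$ of $\widehat{\mathfrak{gl}}_\ell$. Finally, let $\Lambda$ be the diagonal operator with eigenvalues
$$
\Lambda_\lambda(u)=\sum_i\sum_{\square\in\lambda^i}\big(u_i+\tau\cdot\textup{content}(\square)\big)\,.
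$$

It is convenient to trade $t_1,t_2$ for
$$
a=\tfrac{\ell}{2}(t_2-t_1)\,,\qquad \kappa=t_1+t_2\,.
$$
The equation that we study is $d\Psi=\MM\Psi$, where $\Psi\in V$ and
\begin{equation}\label{QDE}
\MM=a\,d\Lambda+\frac\kappa2\sum_{\beta>0}\Big(\coth\frac\beta2\;C_\beta+\sum_{r\ne0}\sgn(r)\,X_{\beta,r}\Big)d\beta
-\frac{\kappa n}{2}\coth\frac\tau2\;d\tau\,.
\end{equation}
Proposition \ref{PHilb} identifies it with the equations of \cite{OP} and \cite{MOb}.

\subsection{Earlier work}

The monodromy of the QDE and the transport between cusps were expressed through wall-crossing operators by Smirnov \cite{Smi} for the plane and by Zhu \cite{Zhu} for cyclic quivers. These results compare solutions with each other, whereas we compute their values at an interior point. Such values are the subject of the crepant transformation conjecture. Its integral form was deduced for the plane from \cite{OP} by Pandharipande and Tseng \cite{PT}. For $n=1$, it is covered by \cite{CIJ} in type $A$ and by \cite{BM} in type $D$.

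From \cite{OP} we take the plan of combining a shift of parameters with Levinson's theorem. Shift operators were identified with $R$-matrices in the minuscule case by Maulik and Okounkov \cite{MOk}. Products over rational slopes of $R$-matrices of cyclic quivers appear in $K$-theory in \cite{KS,Smi}, and they motivate Theorem \ref{TS}. The limit of Macdonald polynomials used in Section \ref{s_act} is due to Uglov \cite{Ug}. The degree bound in Theorem \ref{Tall} is modeled on the window condition for stable envelopes \cite{Ok}.

\section{Basic properties}

\subsection{Singularities}

On $V$ we have $X_{\beta,r}=0$ when $|r|>n$ or $|m|>n$, so all sums in \eqref{QDE} are finite. From \eqref{X},
\begin{equation}\label{sym}
X_{-\beta,-r}=X_{\beta,r}\,,\qquad [\Lambda,X_{\beta,r}]=r\beta\,X_{\beta,r}\,,
\end{equation}
and, for $r>0$,
\begin{equation}\label{fierz}
\alpha_{-r}\alpha_r=(\textup{number of boxes of hook length }r)-\sum_{\textup{all }\beta}X_{\beta,r}\,.
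\end{equation}
For the imaginary root $m\tau>0$ in row $i$ we have $C_\beta=\alpha^i_{-m}\alpha^i_m$. Hence
\begin{equation}\label{imag}
\sum_{\beta>0\textup{ imaginary}}C_\beta=\sum_{\beta>0\textup{ imaginary}}D_\beta=n\,,
\end{equation}
and $\MM$ has no pole along $e^\tau=1$.

Call $\sigma\in\ii\R^{\ell+1}$ \emph{regular} if $e^{\beta(\sigma)}\neq1$ for all roots with $C_\beta\ne0$ on $V$, the imaginary roots being exempt when $e^{\tau(\sigma)}=1$. The form $\MM$ is holomorphic at such points. The main example is the \emph{orbifold point}
$$
\sigma_0:\qquad u_j=2\pi\ii j/\ell\,,\quad \tau=0\,.
$$

\subsection{Counting parts}

For $b\ge1$, the operator
$$
N_b=\sum_{k>0,\ b\mid k}\frac{1}{k\ell}\,\alpha_{-k}\alpha_k
$$
measures the degree in the variables $\sum_ip^i_k$ with $b\mid k$. It vanishes on $V$ when $b>n$.

\begin{Lemma}\label{L1}
We have $\Lambda=\Lambda_{-1}+\Lambda_0+\Lambda_1$ with $[N_b,\Lambda_j]=j\Lambda_j$, and
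\begin{equation}\label{NL}
[N_b,\Lambda]=\frac1\ell\sum_{\beta>0}\ \sum_{r\neq0,\ b\mid r}\sgn(r)\,\beta\,X_{\beta,r}\,.
\end{equation}
\end{Lemma}

\begin{proof}
Formula \eqref{NL} follows from \eqref{sym} and \eqref{fierz}. Decompose $\Lambda=\sum\Lambda_j$ into eigenvectors of $[N_b,\,\cdot\,]$. For positive multiples $k,k'$ of $b$,
$$
[\Lambda,\alpha_{-k}]=\sum_x\Big(ku_x+\tbinom{k+1}{2}\tau\Big)E_{x+k,x}\,,\qquad
[[\Lambda,\alpha_{-k}],\alpha_{-k'}]=kk'\tau\,\alpha_{-k-k'}\,.
$$
The last operator has degree $1$, so $[[\Lambda_j,\alpha_{-k}],\alpha_{-k'}]=0$ for $j\neq-1$. If $j\le-2$, then $\Lambda_j$ kills the vectors of degree $0$ and $1$. By induction on the degree, it then kills all vectors. Since $\Lambda$ and $N_b$ are symmetric, $\Lambda_{-j}$ is the transpose of $\Lambda_j$ and vanishes as well.
\end{proof}

\begin{Lemma}\label{L2}
If the numbers $\varphi(\beta,r)$ depend only on the linear function $\beta$ and on $r$ modulo $b$, then
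$\sum_{\beta>0}\sum_{r\in\Z}\varphi(\beta,r)X_{\beta,r}$ commutes with $N_b$.
\end{Lemma}

\begin{proof}
Put $e_{xy}=\sum_{m\in\Z}E_{x+mb,\,y+mb}$. For $\beta>0$,
\begin{equation}\label{ee}
\sum_{r'\equiv r\ (b)}X_{\beta,r'}=\sum_{(x,y)}e_{x+r,y+r}\,e_{yx}\,,
\end{equation}
where $(x,y)\in\beta$ runs modulo shifts by $b$. If $b\mid k$, then $[\alpha_k,e_{xy}]$ equals $k/b$ when $x=y+k$ and vanishes otherwise. So \eqref{ee} commutes with $N_b$ unless $\beta=k\tau$ with $b\mid k$.

In the remaining case, write $e_{y+k,y}=\frac{1}{b\ell}\alpha_{-k}+e'_{y+k,y}$, and similarly for $e_{y,y+k}$. The operators $e'$ commute with all $\alpha_{mb}$, and they sum to zero over the $b\ell$ classes of $y$. Hence the sum of \eqref{ee} over the $\ell$ roots equal to $k\tau$ is $\frac1{b\ell}\alpha_{-k}\alpha_k+\sum e'e'$. This commutes with $N_b$.
\end{proof}

\subsection{Hilbert schemes}

The next statement explains the meaning of \eqref{QDE}. It is not used in the later proofs.

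\begin{Proposition}\label{PHilb}
Put $q=-e^\tau$ and $s_i=e^{u_i-u_{i+1}}$. Up to a scalar form with constant coefficients, \eqref{QDE} is the QDE of the Hilbert scheme of $n$ points on $\mathcal A_{\ell-1}$. For $\ell=1$ and $u_1=0$, the substitution $p_k\mapsto t_1p_k$ turns $\MM$ into the form $\MM_D\,d\tau$ of \cite{OP}.
\end{Proposition}

\begin{proof}
The tangent weights at the $i$th fixed point of $\mathcal A_{\ell-1}$ are $w^R_i=i\kappa-\ell t_1$ and $w^L_i=\kappa-w_i^R$. Let $\gamma_i$ be the class whose restriction to the $j$th fixed point is $0$, $w_i^L$, or $\kappa$ according as $j<i$, $j=i$, or $j>i$. Identify $p^i_k$ with the Nakajima operator $\mathfrak p_{-k}(\gamma_i)$. The class $\gamma_i-\gamma_{i+1}$ is the $i$th exceptional curve, and $\sum\gamma_i=\ell t_1$. So this identification differs from that of \cite{MOb} by $(\ell t_1)^{N_1}$, which by Lemma \ref{L2} does not affect the quantum corrections.

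By Theorem 2.1 and Corollary 2.2 of \cite{MOb}, the QDE is given by
$$
\MM^{cl}+\kappa\sum\frac{e^\beta}{e^\beta-1}\,C_\beta\,d\beta-\kappa n\,\frac{e^\tau}{e^\tau-1}\,d\tau\,.
$$
Here $\MM^{cl}$ is classical multiplication by divisors. The sum is over the roots with $i<j$ and the positive imaginary roots. We must therefore compare $\MM^{cl}$ with
\begin{equation}\label{class}
a\,d\Lambda-\kappa\sum\Big(\tfrac12D_\beta+\sum_{r>0}X_{\beta,-r}\Big)d\beta+\frac{\kappa n}2\,d\tau\,.
\end{equation}

Let $\Lambda^i=\frac12\sum_{k,l>0}(\alpha^i_{-k}\alpha^i_{-l}\alpha^i_{k+l}+\alpha^i_{-k-l}\alpha^i_k\alpha^i_l)$ be the sum of the contents of $\lambda^i$. Let $L^i_r=\frac12\sum_k\alpha^i_{r-k}\alpha^i_k$, with $\alpha_0^i=0$. For $\beta=u_i-u_j+m\tau$ with $i<j$, we have
\begin{align}
\sum_mD_\beta\,d\beta&=(|\lambda^i|+|\lambda^j|)\,d(u_i-u_j)+(\Lambda^i-\Lambda^j)\,d\tau\,,\label{sumD}\\
\sum_mX_{\beta,-r}\,d\beta&=-\alpha^j_{-r}\alpha^i_r\,d(u_i-u_j)-(\alpha^j_{-r}L^i_r-L^j_{-r}\alpha^i_r)\,d\tau\,.\notag
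\end{align}
The first identity is checked by adding one box at a time, and the second is read off from \eqref{X}. For the imaginary roots, apply \eqref{NL} with $\ell=b=1$ in each row.

After these substitutions, the $du$-part of \eqref{class} is the derivation $\mathfrak p_{-k}(\gamma)\mapsto k\,\mathfrak p_{-k}(f\gamma)$, where
$$
f\gamma_i=f_i\gamma_i+\kappa\sum_{j>i}d(u_i-u_j)\,\gamma_j\,,\qquad f_i-f_{i+1}=w_i^R\,d\log s_i\,.
$$
The $d\tau$-part is
$$
-\frac\kappa2\sum(k-1)\,\alpha^i_{-k}\alpha^i_k
+\frac12\sum\Big(m_h^{ij}\,\alpha^i_{-k}\alpha^j_{-l}\alpha^h_{k+l}-m^h_{ij}\,\alpha^h_{-k-l}\alpha^i_k\alpha^j_l\Big)\,,
$$
where $m^h_{ij}$ and $m_h^{ij}$ are the structure constants of the commutative product and the coproduct
\begin{gather*}
\gamma_i^2=w_i^L\gamma_i-\kappa\sum_{j>i}\gamma_j\,,\qquad \gamma_i\gamma_j=\kappa\gamma_j\quad(i<j)\,,\\
\gamma_i\mapsto w_i^R\,\gamma_i\otimes\gamma_i+\kappa\sum_{j>i}(\gamma_i\otimes\gamma_j+\gamma_j\otimes\gamma_i-\gamma_j\otimes\gamma_j)\,.
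\end{gather*}
Restrict these formulas to the fixed points. We find that $f$ is multiplication by a divisor of degree $d\log s_i$ on the $i$th curve. The product is the cup product, and the coproduct is push-forward along the diagonal. This is Lehn's formula \cite{Lehn} for $\MM^{cl}$. For $\ell=1$ we have $\gamma_1=t_1$, and the same formulas give $\MM_D$.
\end{proof}

\subsection{Cusps}\label{s_cusp}

Transposing all the $\lambda^i$ and changing the sign of $\tau$ preserves $\MM$. So it is enough to consider the chambers of the root arrangement on which $\tau>0$. Each of them contains a point
$$
\theta=(\theta_1,\dots,\theta_\ell,\ell)\,,
$$
where the $\theta_i$ are integers, distinct modulo $\ell$. We fix such a $\theta$. The large radius limit of the Hilbert scheme is the case $\theta_1\gg\dots\gg\theta_\ell$.

The labels $\theta_x=\theta_i+k\ell$ identify the sites with $\Z$. The occupied sites of $\lambda$ then form the Maya diagram of a single partition $\tilde\lambda$, whose $\ell$-core depends only on $\theta$. A box $(x,x-h)$ of $\lambda$ becomes a box of $\tilde\lambda$ with hook length $\ell h$. Let $\arm$ and $\leg$ be its arm and leg in $\tilde\lambda$, and set
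\begin{equation}\label{g}
\begin{gathered}
\bw_1=(\arm+1)t_1-\leg\, t_2\,,\qquad \bw_2=-\arm\, t_1+(\leg+1)t_2\,,\\
g_\lambda=\prod_{\square\in\lambda}\frac{\Gamma(1-\bw_2)}{\Gamma(1+\bw_1)}\,.
\end{gathered}
\end{equation}

Put $c_\lambda=\Lambda_\lambda(\theta)\in\Z$. Up to a constant, $\ell c_\lambda$ is the sum of the contents of $\tilde\lambda$. Hence $c_\lambda$ is strictly increasing in the dominance order on $\tilde\lambda$. We write $V_{<c}$ for the span of the $s_\mu$ with $c_\mu<c$, and similarly for other inequalities. An operator $U$ is \emph{lowering} if $Us_\lambda\in s_\lambda+V_{<c_\lambda}$ for all $\lambda$, and \emph{raising} if $Us_\lambda\in s_\lambda+V_{>c_\lambda}$.

We restrict the QDE to a ray
$$
u=\sigma-v\theta\,,\qquad 0\le v<\infty\,,
$$
with $\sigma$ regular. The diagonal part of the equation is solved by
\begin{align*}
\Delta_\lambda&=e^{\varepsilon_\lambda}\,(1-e^\tau)^{-\kappa n}\prod_{\beta(\theta)>0}(1-e^\beta)^{\kappa D_\beta(\lambda)}\,,\\
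\varepsilon_\lambda&=a\Lambda_\lambda-\frac\kappa2\sum_{\beta(\theta)>0}D_\beta(\lambda)\,\beta+\frac{\kappa n}{2}\,\tau\,,
\end{align*}
where we take principal branches. By \eqref{imag}, $\Delta_\lambda$ has a finite nonzero value at $v=0$. As $v\to\infty$,
$$
\MM\to\MM_\infty=\diag(d\varepsilon_\lambda)-\kappa\sum_{\beta(\theta)>0}\ \sum_{r<0}X_{\beta,r}\,d\beta\,.
$$
By \eqref{sym}, the last sum strictly decreases $c$.

Suppose that
\begin{equation}\label{gen}
a\in\R\setminus\Q\,,\qquad \kappa\in\ii\R\setminus\{0\}\,.
\end{equation}
If a difference $\varepsilon_\lambda(\theta)-\varepsilon_\mu(\theta)$ is rational, then it is zero and $c_\lambda=c_\mu$. So $\MM_\infty(\theta)$ has a unique eigenvector $J_\lambda\in s_\lambda+V_{<c_\lambda}$. The QDE has a unique solution
$$
\Psi^\lambda=e^{\varepsilon_\lambda}\,Y^\lambda
$$
in which $Y^\lambda$ is a power series in $e^{-v}$ with constant term $J_\lambda$. For $\ell=1$, $J_\lambda$ is the monic Jack polynomial.

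The connection problem is to find $\Psi^\lambda(\sigma)$, the value at $v=0$. This value is meromorphic in $(a,\kappa)$. A meromorphic function is determined by its restriction to the set \eqref{gen}, so we may assume \eqref{gen} when proving identities.

\section{Intertwiners}

\subsection{A product formula}

For $w\in\Q$ with denominator $b$, define
\begin{equation}\label{Rw}
\bR_w=e^{w\Lambda}\left(\frac{w-\ell t_2}{w+\ell t_1}\right)^{N_b}e^{-w\Lambda}\,.
\end{equation}
This is the identity on $V$ unless $b\le n$. If $b\le n$, we call $w$ a \emph{wall}. Below, $\kappa$ is fixed and we display only the dependence on $a$. The shift $a\mapsto a-w$ amounts to $(t_1,t_2)\mapsto(t_1+w/\ell,\,t_2-w/\ell)$.

\begin{Theorem}\label{TS}
The operator
$$
\bS=e^{-\Lambda}\prod_{0<w\le1}^{\longleftarrow}\bR_w\,,
$$
in which $w$ increases from right to left, takes solutions of $\MM(a)$ to solutions of $\MM(a-1)$.
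\end{Theorem}

\begin{proof}
We interpolate between $\MM(a)$ and $\MM(a-1)$. Let $f^+$ and $f^-$ be the right and left limits at $w$ of the function $w\mapsto\lceil wr\rceil-wr$. Set
$$
\MM^\pm_w=a\,d\Lambda+\kappa\sum_{\beta>0}\Big(\frac12\coth\frac\beta2\;D_\beta+\sum_{r\ne0}\frac{e^{f^\pm\beta}}{e^\beta-1}\,X_{\beta,r}\Big)d\beta-\frac{\kappa n}2\coth\frac\tau2\;d\tau\,.
$$
Then $\MM=\MM_0^+=\MM_1^+$. These forms have two properties.

\medskip
(A) \emph{If no wall lies strictly between $w$ and $w+\epsilon$, where $\epsilon>0$ is rational, then $e^{-\epsilon\Lambda}$ takes solutions of $\MM^+_w(a)$ to solutions of $\MM^-_{w+\epsilon}(a-\epsilon)$.}

\medskip
Indeed, this gauge transformation subtracts $\epsilon\,d\Lambda$. By \eqref{sym}, it also multiplies $X_{\beta,r}$ by $e^{-\epsilon r\beta}$.

\medskip
(B) \emph{We have $\MM^+_w=\rho^{N_b}\,\MM_w^-\,\rho^{-N_b}$, where $\rho=-t_2/t_1$.}

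\medskip
Indeed, if $b\nmid r$, then $f^+=f^-$, and this number depends only on $r$ modulo $b$. If $b\mid r$ and $r\neq0$, then
$$
\frac{e^{f^\pm\beta}}{e^\beta-1}=\frac12\coth\frac\beta2\pm\frac12\sgn(r)\,.
$$
By \eqref{NL} and Lemma \ref{L2},
$$
\MM_w^\pm=A+a\,d\Lambda\pm\frac{\ell\kappa}{2}\,[N_b,d\Lambda]\,,
$$
where $A$ commutes with $N_b$. Since $a+\ell\kappa/2=\ell t_2$ and $a-\ell\kappa/2=-\ell t_1$, Lemma \ref{L1} gives
\begin{align*}
\MM_w^+&=A+a\,d\Lambda_0+\ell t_2\,d\Lambda_1-\ell t_1\,d\Lambda_{-1}\,,\\
\MM_w^-&=A+a\,d\Lambda_0-\ell t_1\,d\Lambda_1+\ell t_2\,d\Lambda_{-1}\,.
\end{align*}
This proves (B).

Now apply (A) and (B) alternately, from $\MM_0^+$ to $\MM_1^+$. At the wall $w$ the parameter is $a-w$, so $\rho$ is the fraction in \eqref{Rw}. The composition is $\bS$.
\end{proof}

\begin{Corollary}\label{Cflat}
The connection $d-\MM$ is flat.
\end{Corollary}

\begin{proof}
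The forms $\MM_w^\pm$ are closed. By \eqref{sym}, $\MM_w^\pm\wedge\MM_w^\pm$ does not depend on $a$. Letting $a\to\infty$ in (B), we see that it does not depend on the sign either. By (A), $\MM\wedge\MM$ therefore commutes with $e^{\Lambda(u)}$ at every point $u$. So the only terms that can survive in it are $[X_{\beta,r},X_{\beta',r'}]\,d\beta\wedge d\beta'$ with $r\beta+r'\beta'=0$. In such a term, either $d\beta\wedge d\beta'=0$ or both operators are diagonal.
\end{proof}

\subsection{Action at a cusp}\label{s_act}

Let $\bZ$ be the matrix with columns $g_\lambda\Psi^\lambda$.

\begin{Theorem}\label{TZ}
For every cusp, $\bS\,\bZ(a)=\bZ(a-1)$.
\end{Theorem}

We assume \eqref{gen} and follow the solutions through the steps (A) and (B).

\subsubsection{}

Along the ray, $\MM_w^\pm$ is a power series in $e^{-v/b}$. Its limit is
$$
\diag(d\varepsilon_\lambda)-\kappa\sum_{\beta(\theta)>0}\ \sum_{b\mid r,\ \pm r<0}X_{\beta,r}\,d\beta\,.
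$$
The $\theta$-component of the limit has a lowering matrix of eigenvectors $J^+$ for the upper sign, and a raising one $J^-$ for the lower sign. As in Section \ref{s_cusp}, we obtain solutions $\Psi^{\lambda,\pm}_w$ with leading terms $e^{\varepsilon_\lambda}J^\pm s_\lambda$. If $w$ is not a wall, then $J^\pm=1$.

Consider the solutions of the form $e^{\varepsilon_\lambda}$ times a Laurent series in a rational power of $e^{-v}$. They are spanned by the $\Psi_w^{\mu,\pm}$ with $\varepsilon_\mu(\theta)=\varepsilon_\lambda(\theta)$, and all these $\mu$ have $c_\mu=c_\lambda$. So such a solution is determined by its coefficients of $e^{\varepsilon_\mu}s_\mu$ for these $\mu$. Step (A) preserves the form of the solution and these coefficients. Hence
\begin{equation}\label{stepA}
e^{-\epsilon\Lambda}\,\Psi^{\lambda,+}_w(a)=\Psi^{\lambda,-}_{w+\epsilon}(a-\epsilon)\,.
\end{equation}

\subsubsection{}

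By (B), we have
\begin{equation}\label{gauss}
\rho^{N_b}=J^+\,\mathsf n\,(J^-)^{-1}\,,
\end{equation}
where $\mathsf n$ commutes with $\diag(\varepsilon_\lambda(\theta))$ and therefore preserves the grading by $c$. A factorization into a lowering, an invertible grading-preserving, and a raising operator is unique. We claim that $\mathsf n$ is diagonal, with entries
\begin{equation}\label{nl}
\mathsf n_\lambda=\prod_{\square\in\lambda,\ b\mid h}\frac{-\bw_2}{\bw_1}\,.
\end{equation}

The labels $\theta_x$ embed $V$ in the ordinary ring of symmetric functions. Under this embedding, $s_\lambda$ becomes $\pm s_{\tilde\lambda}$ and $\alpha_{-k}$ becomes $p_{k\ell}$. So $N_b$ counts the parts divisible by $b\ell$.

The orthogonality and the norm formula for Macdonald polynomials \cite[VI, (4.7) and (6.19)]{Mac} say the following. In the Schur basis, the automorphism $p_k\mapsto\frac{1-\mathsf t^k}{1-\mathsf q^k}\,p_k$ has the matrix
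\begin{equation}\label{mac}
P\ \diag\Big(\prod_\square\frac{1-\mathsf q^{\arm}\,\mathsf t^{\leg+1}}{1-\mathsf q^{\arm+1}\,\mathsf t^{\leg}}\Big)\ P^{T}\,,
\end{equation}
where the columns of $P$ are the monic Macdonald polynomials. The matrix $P$ is unitriangular in the dominance order.

Put $\mathsf q=\eta e^{\delta t_1}$ and $\mathsf t=\eta e^{-\delta t_2}$, where $\eta$ is a primitive root of unity of order $b\ell$, and let $\delta\to0$. The automorphism tends to $\rho^{N_b}$. The factor of a box in \eqref{mac} tends to $-\bw_2/\bw_1$ if $b\ell$ divides its hook length, and to $1$ otherwise. These limits are finite and nonzero. The entries of $P$ are minors of \eqref{mac} divided by products of the diagonal factors, so $P$ also has a limit.

The operator $\rho^{N_b}$ preserves $\ell$-cores. By uniqueness, so do its Gauss factors. Their restriction to $V$ must be \eqref{gauss}, which proves \eqref{nl}.

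\subsubsection{}

Thus step (B) takes $\Psi_w^{\lambda,-}$ to $\mathsf n_\lambda\Psi_w^{\lambda,+}$. Since $\arm+\leg+1=\ell h$, the shift $a\mapsto a-w$ replaces $(\bw_1,\bw_2)$ by $(\bw_1+hw,\,\bw_2-hw)$. A box contributes at the walls $w=j/h$. Therefore
$$
\bS\,\Psi^\lambda(a)=\prod_{\square\in\lambda}\prod_{j=1}^{h}\frac{j-\bw_2}{j+\bw_1}\ \Psi^\lambda(a-1)
=\frac{g_\lambda(a-1)}{g_\lambda(a)}\,\Psi^\lambda(a-1)\,.
$$
This proves Theorem \ref{TZ}.

\section{Connection problem}

\subsection{The orbifold point}

Let $T_j=e^{2\pi\ii t_j}$ and $\zeta=e^{2\pi\ii/\ell}$. Define a ring automorphism of $\cF$ by
$$
\Upsilon(z):\quad p_k^j\mapsto p_k^j-z^k\,p_k^{j-1}\,,
$$
with upper indices taken modulo $\ell$. There is a unique vector $\bP_\lambda$ with coefficients in $\Q(T_1,T_2)$ such that
\begin{equation}\label{defP}
\bP_\lambda\in s_\lambda+V_{<c_\lambda}\,,\qquad
\Upsilon(T_1)\,\Upsilon(T_2^{-1})^{-1}\,\bP_\lambda\in V_{\ge c_\lambda}\,.
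\end{equation}
Indeed, this is a square linear system, and its matrix is the identity when $T_1T_2=1$.

Haiman's wreath Macdonald polynomial $H_\lambda(\mathsf q,\mathsf t)$ is defined by requiring $\Upsilon(\mathsf q)H_\lambda$ and $\Upsilon(\mathsf t^{-1})H_\lambda$ to be triangular, in opposite directions, for the dominance order on $\tilde\lambda$. See \cite{Hai,BF,OS}; the choice of $\theta$ corresponds to the choice of an affine Weyl group element in \cite{OS}. Since $c$ is increasing in the dominance order, $\bP_\lambda$ is the monic multiple of $\Upsilon(T_2^{-1})H_\lambda(T_1,T_2)$.

The elements
$$
\pi_k^\nu=\sum_j\zeta^{j\nu}p_k^j\,,\qquad 1\le\nu\le\ell\,,
$$
are the power sums attached to the conjugacy classes of $\Z_\ell$. Let $\bGm$ be the ring automorphism given by
$$
\bGm\,\pi_k^\nu=k^{k\kappa}\,\frac{\Gamma(\nu/\ell-kt_2)}{\Gamma(\nu/\ell+kt_1)}\,\pi^\nu_k\,.
$$
Finally, set
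$$
\bm_\lambda=\exp\Big(a\Lambda_\lambda(\sigma_0)-\frac{\pi\ii\kappa}{2}\sum_{\beta(\theta)>0}\sgn(i-j)\,D_\beta(\lambda)\Big)\,,
$$
where $\beta=u_i-u_j+m\tau$. This is a monomial in $T_1^{1/4}$ and $T_2^{1/4}$.

\begin{Theorem}\label{Torb}
For all $\ell$ and $n$, and for every cusp $\theta$,
$$
\Psi^\lambda(\sigma_0)=\bm_\lambda\prod_{\square\in\lambda}\frac{\Gamma(1+\bw_1)}{\Gamma(1-\bw_2)}\ \,\bGm\,\bP_\lambda\,.
$$
\end{Theorem}

For $\ell=1$, $\bP_\lambda$ is the Macdonald polynomial with parameters $(T_1,T_2^{-1})$. After the substitution of Proposition \ref{PHilb}, the solution used in \cite{OP} is $Y^\lambda\prod\bw_2$. The reflection formula for $\Gamma$ then turns Theorem \ref{Torb} into Theorem 4 of \cite{OP}.

For another example, take $\ell=2$, $\theta=(1,0,2)$, and $\lambda=(\emptyset,\square)$. The coefficient of $s_\lambda$ in $Y^\lambda$ is
$$
{}_2F_1(1-2t_2,\,-t_1-t_2;\,1+t_1-t_2;\,e^{u_1-u_2})\,.
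$$
Here the theorem is a contiguous form of Kummer's summation at $-1$.

\subsection{Other points of the compact torus}

For regular $\sigma$, evaluate $\bR_w$ at $\sigma$ and define
$$
\bGm_\sigma=\lim_{K\to\infty}K^{-\kappa n}\prod_{0<w\le K}^{\longrightarrow}\bR_w^{-1}\,,\qquad
\bar\Delta_\sigma=\diag\big(h_\lambda^{-\kappa}\,\Delta_\lambda(\sigma)\big)\,.
$$
Here $h_\lambda$ is the product of the hook lengths of $\lambda^1,\dots,\lambda^\ell$. Let $\bP$ be the matrix with columns $\bP_\lambda$, let $\bm=\diag(\bm_\lambda)$, and put $\xi=e^{2\pi\ii a}$.

\begin{Theorem}\label{Tall}
For every regular $\sigma$, the limit $\bGm_\sigma$ exists and
$$
\bZ(\sigma)=\bGm_\sigma\,\bar\Delta_\sigma\,\bQ_\sigma\,,
$$
where the entries of $\bQ_\sigma$ are rational in $T_1^{1/4}$ and $T_2^{1/4}$. We have $\bQ_{\sigma_0}=\bm^{-1}\bP\,\bm$. In general, for fixed generic $\kappa$, $\bQ_\sigma$ is the unique lowering matrix such that
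\begin{enumerate}
\item[\textup{(i)}] the entries of $\bQ_\sigma\bQ_{\sigma_0}^{-1}$ are Laurent polynomials in $\xi$;
\item[\textup{(ii)}] for $\mu\ne\lambda$, we have $(\bQ_\sigma)_{\mu\lambda}=o(|\xi|^{d_{\mu\lambda}})$ as $\xi\to0$ and as $\xi\to\infty$, where $d_{\mu\lambda}=(\Lambda_\lambda(\sigma)-\Lambda_\mu(\sigma))/2\pi\ii$.
\end{enumerate}
\end{Theorem}

We prove the two theorems together.

\subsection{Infinite products}

For $j\in\Z$, let $F_j$ be the product of the $\bR_w^{-1}$ over $j-1<w\le j$, with $w$ increasing to the right.

\begin{Lemma}\label{Lprod}
The limits
$$
\bGm_\sigma=\lim K^{-\kappa n}F_1\cdots F_K\,,\qquad \bGm'_\sigma=\lim K^{\kappa n}F_{1-K}\cdots F_0
$$
exist and are invertible meromorphic functions of $(a,\kappa)$. For fixed $\kappa$, the matrices $\bGm_\sigma^{\pm1}$ are holomorphic when $\Re a\ll0$, and
$$
\Pi_\sigma=\bGm'_\sigma\bGm_\sigma\to e^{\pm\pi\ii\kappa n}\,,\qquad \Im a\to\pm\infty\,.
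$$
\end{Lemma}

\begin{proof}
The operator $e^{w\Lambda(\sigma)}$ is unitary, and the fraction in \eqref{Rw} is $1-\ell\kappa/(w-a)+O(|w-a|^{-2})$. Using \eqref{fierz}, we get
$$
F_j=1+\frac{\kappa}{j-a}\,(n+O_j)+O(|j-a|^{-2})\,,
$$
where
$$
O_j=-\sum_{r>0}\sum_\beta\frac1r\,X_{\beta,r}\sum_{(j-1)r<k\le jr}e^{k\beta(\sigma)}\,.
$$
If $e^{\tau(\sigma)}=1$, the imaginary roots contribute zero by \eqref{sym} and \eqref{imag}. All other terms have $e^{\beta(\sigma)}\ne1$. Summing geometric series, we can write $O_j=W_j-W_{j-1}$ with $W_j$ bounded on $\Z$. For $U_j=1-\kappa W_j/(j-a)$, we then have
$$
U_{j-1}^{-1}\,F_j\,U_j=\Big(1+\frac{\kappa n}{j-a}\Big)\Big(1+O(|j-a|^{-2})\Big)\,.
$$
This gives locally uniform convergence. It also gives the holomorphy, since $\bR_w^{\pm1}$ has poles only at $a=w\pm\ell\kappa/2$. Finally, as $\Im a\to\pm\infty$, the sum $\sum_j|j-a|^{-2}$ tends to $0$. The product of the scalar factors is $\sin\pi(a-\kappa n)/\sin\pi a$, which tends to $e^{\pm\pi\ii\kappa n}$.
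\end{proof}

\subsection{Asymptotics}

The following is a version of Levinson's theorem \cite{Lev} with a large parameter. Let $\Psi$ be the matrix with columns $\Psi^\lambda$, and let $\Delta=\diag(\Delta_\lambda)$.

\begin{Lemma}\label{Llev}
Assume \eqref{gen} and fix $\kappa$. As $|a|\to\infty$,
$$
\Psi(\sigma)=\big(1+O(|a|^{-1})\big)\,\Delta(\sigma)\,U\,,
$$
where $U=U(a)$ is lowering for $a<0$ and raising for $a>0$.
\end{Lemma}

\begin{proof}
Fix a rational $w$ with $0<w<1/n$. By \eqref{stepA} and the unitarity of $e^{w\Lambda(\sigma)}$, we may replace $\MM$ by $\MM_w^\pm$. The equation on the ray becomes
$$
\frac{d\Psi}{dv}=\Big(\frac{d\Delta}{dv}\,\Delta^{-1}+B(v)\Big)\Psi\,,
$$
and now $\Psi^\mu=\Delta_\mu\,(s_\mu+o(1))$ as $v\to\infty$. The matrix $B$ is independent of $a$ and bounded. It decays exponentially because $0<f^\pm<1$. By \eqref{sym}, $B_{\mu\mu'}=0$ whenever $c_\mu=c_{\mu'}$. By \eqref{gen}, $|\Delta_\mu|\,e^{ac_\mu v}$ is bounded above and below, uniformly in $a$ and $v$.

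Let $a<0$ and fix $\lambda$. On bounded functions $G:[0,\infty)\to V$, define
$$
(\cK G)_\mu(v)=\int_{v_\mu}^{v}\frac{\Delta_\mu(v)\,\Delta_\lambda(v')}{\Delta_\lambda(v)\,\Delta_\mu(v')}\,(BG)_\mu(v')\,dv'\,,
$$
where $v_\mu=0$ if $c_\mu<c_\lambda$ and $v_\mu=\infty$ otherwise.

If $c_\mu\ne c_\lambda$, the kernel is $O(e^{-|a|\,|v-v'|})$, so $(\cK G)_\mu=O(\|G\|/|a|)$. If $c_\mu=c_\lambda$, the kernel is bounded, $B$ is integrable, and $(\cK G)_\mu$ involves only the components $G_{\mu'}$ with $c_{\mu'}\neq c_\lambda$. Hence $\cK$ is uniformly bounded, while $\cK^2$ and $\cK s_\lambda$ are $O(|a|^{-1})$. So the equation $G=s_\lambda+\cK G$ has a solution $G=s_\lambda+O(|a|^{-1})$.

The function $\Delta_\lambda G$ solves the differential equation. Write it as $\sum b_\mu\Psi^\mu$. Since $G$ is bounded, $b_\mu=0$ for $c_\mu>c_\lambda$. For $c_\mu=c_\lambda$, we have $G_\mu\to\delta_{\mu\lambda}$ as $v\to\infty$, so $b_\mu=\delta_{\mu\lambda}$. Setting $v=0$ proves the claim. For $a>0$, replace $c$ by $-c$.
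\end{proof}

\subsection{Triangularity}

We have $F_j(a-1)=e^{-\Lambda}F_{j+1}(a)\,e^{\Lambda}$. Iterating Theorem \ref{TZ} at the point $\sigma$ therefore gives
$$
\bZ(a)=F_1\cdots F_K\,e^{K\Lambda}\,\bZ(a-K)\,,\qquad
F_{1-K}\cdots F_0\,\bZ(a)=e^{-K\Lambda}\,\bZ(a+K)\,.
$$
By Lemma \ref{Lprod}, the matrices $K^{\kappa n}e^{\pm K\Lambda}\,\bZ(a\mp K)$ converge to $\bGm_\sigma^{-1}\bZ(a)$ for the upper sign, and to $\bGm_\sigma'\bZ(a)$ for the lower sign.

By Lemma \ref{Llev}, each of these matrices is $1+O(K^{-1})$ times a triangular matrix with diagonal entries $K^{\kappa n}\Delta_\lambda(\sigma)\,g_\lambda(a\mp K)$. Since $\bw_1+\bw_2=\kappa$, Stirling's formula and the reflection formula give
$$
K^{\kappa n}g_\lambda(a-K)\to h_\lambda^{-\kappa}\,,\qquad
K^{\kappa n}g_\lambda(a+K)\to h_\lambda^{-\kappa}\prod_{\square\in\lambda}\frac{\sin\pi\bw_1}{\sin(-\pi\bw_2)}\,.
$$
The triangular factors converge, and their limits are triangular. Define $\bP_\sigma$ by
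\begin{equation}\label{ZP}
\bZ(\sigma)=\bGm_\sigma\,\bP_\sigma\,\bar\Delta_\sigma\,.
\end{equation}
We have shown that $\bP_\sigma$ is lowering and that
\begin{equation}\label{tri}
\Pi_\sigma\bP_\sigma\,s_\lambda\in\prod_{\square\in\lambda}\frac{\sin\pi\bw_1}{\sin(-\pi\bw_2)}\ s_\lambda+V_{>c_\lambda}\,.
\end{equation}
By meromorphic continuation, both statements hold without the assumption \eqref{gen}.

\subsection{Evaluation at the orbifold point}

At $\sigma_0$, the operator $e^{w\Lambda}$ is the ring automorphism $p^j_k\mapsto e^{2\pi\ii jkw/\ell}p_k^j$. The operator $\rho^{N_b}$ is the ring automorphism that multiplies $\pi_k^\ell$ by $\rho$ when $b\mid k$ and fixes the other generators $\pi_k^\nu$.

So all the $\bR_w$ are diagonal in the generators $\pi^\nu_k$. The generator $\pi_k^\nu$ is affected exactly when $kw=\nu+j\ell$ with $j\in\Z$. In that case $\bR_w^{-1}$ multiplies it by
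$$
\frac{j+\nu/\ell+kt_1}{j+\nu/\ell-kt_2}\,.
$$
The range $0<w\le K$ corresponds to $0\le j\le kK/\ell+O(1)$. By Euler's product formula for $\Gamma$, we obtain $\bGm_{\sigma_0}=\ell^{-\kappa n}\,\bGm$ on $V$. The product over all $j$ is
$$
\frac{\sin\pi(\nu/\ell+kt_1)}{\sin\pi(\nu/\ell-kt_2)}=e^{-\pi\ii k\kappa}\,\frac{1-\zeta^\nu T_1^k}{1-\zeta^\nu T_2^{-k}}\,.
$$
Since $\Upsilon(z)\pi_k^\nu=(1-\zeta^\nu z^k)\pi_k^\nu$, this means
$$
\Pi_{\sigma_0}=e^{-\pi\ii\kappa n}\,\Upsilon(T_1)\,\Upsilon(T_2^{-1})^{-1}\,.
$$
Comparing \eqref{tri} with \eqref{defP}, we conclude that $\bP_{\sigma_0}=\bP$.

It remains to compute $\Delta_\lambda(\sigma_0)$. The imaginary roots, together with the factor $(1-e^\tau)^{-\kappa n}$, contribute $h_\lambda^\kappa$. For a real root,
$$
\log(1-e^{\beta})-\frac\beta2=\log|1-\zeta^{i-j}|-\frac{\pi\ii}{2}\sgn(i-j)\qquad\textup{at }\sigma_0\,.
$$
By \eqref{sumD} and the identity $\prod_{j\ne i}|1-\zeta^{i-j}|=\ell$, the absolute values contribute $\ell^{\kappa n}$. Thus $\bar\Delta_{\sigma_0}=\ell^{\kappa n}\,\bm$. Now \eqref{ZP} reads $\bZ(\sigma_0)=\bGm\,\bP\,\bm$, which is Theorem \ref{Torb}.

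\subsection{Rationality}

\subsubsection{}

Put $\bQ_\sigma=\bar\Delta_\sigma^{-1}\bP_\sigma\bar\Delta_\sigma$. This matrix is lowering, and $\bZ(\sigma)=\bGm_\sigma\bar\Delta_\sigma\bQ_\sigma$. By its definition, $\bGm_\sigma\bar\Delta_\sigma$ satisfies the same difference equation as $\bZ(\sigma)$. Hence $\bQ_\sigma$ has period $1$ in $a$ and is a function of $\xi$.

By \eqref{tri}, $\bP_\sigma$ solves the linear system \eqref{defP} with $\Pi_\sigma$ in place of the operator $\Upsilon(T_1)\Upsilon(T_2^{-1})^{-1}$. By Lemma \ref{Lprod}, $\Pi_\sigma$ tends to a nonzero scalar as $\Im a\to\pm\infty$. So $\bP_\sigma\to1$. Since $|\Delta_\lambda(\sigma)/\Delta_\mu(\sigma)|$ is a constant times $|\xi|^{d_{\mu\lambda}}$, this proves (ii).

\subsubsection{}

Consider the transport from $\sigma_0-v\theta$ to $\sigma-v\theta$ along a segment. It is a power series in $e^{-v}$ with constant term $\exp\MM_\infty(\sigma-\sigma_0)$. By Corollary \ref{Cflat}, it takes solutions on one ray to solutions on the other, and the components of $\MM_\infty$ commute. These components are triangular, so $J_\lambda$ is a common eigenvector, with eigenvalue $\varepsilon_\lambda$. Hence the transport takes $\Psi^\lambda$ to $\Psi^\lambda$.

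It follows that $\bZ(\sigma)\bZ(\sigma_0)^{-1}$ is the transport of the QDE along a path that avoids the singularities. It is therefore entire in $a$. By Lemma \ref{Lprod}, the matrix
$$
A=\bQ_\sigma\bQ_{\sigma_0}^{-1}=(\bGm_\sigma\bar\Delta_\sigma)^{-1}\;\bZ(\sigma)\bZ(\sigma_0)^{-1}\;\bGm_{\sigma_0}\bar\Delta_{\sigma_0}
$$
is holomorphic for $\Re a\ll0$. Being periodic, it is holomorphic for all $\xi\in\C^*$. By (ii), applied to $\sigma$ and to $\sigma_0$, it grows at most like a power of $\xi^{\pm1}$. This proves (i).

\subsubsection{}

The matrix $\bQ_{\sigma_0}=\bm^{-1}\bP\,\bm$ is rational in the $T_j^{1/4}$ and periodic in $a$. So it is rational in $\xi$ and $e^{\pi\ii\kappa/2}$. For $c_\mu<c_\lambda$, we have
$$
(\bQ_\sigma)_{\mu\lambda}=A_{\mu\lambda}+\phi\,,\qquad
\phi=\sum_{c_{\mu'}<c_\lambda}A_{\mu\mu'}\,(\bQ_{\sigma_0})_{\mu'\lambda}\,.
$$
By induction on $c_\lambda$, the function $\phi$ is known and is rational in $\xi$ and $e^{\pi\ii\kappa/2}$. Condition (ii) then determines the Laurent polynomial $A_{\mu\lambda}$. For $k\ge d_{\mu\lambda}$, the coefficient of $\xi^k$ in $-A_{\mu\lambda}$ is that in the expansion of $\phi$ at $\infty$. For $k\le d_{\mu\lambda}$, it is that in the expansion of $\phi$ at $0$. This recursion gives both uniqueness and rationality, and completes the proof of Theorem \ref{Tall}.

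\subsection{Scattering}

The operator $\bGm$ does not depend on the cusp. So Theorem \ref{Torb} also computes the transport from a cusp $\theta$ to a cusp $\theta'$ through the orbifold point:
$$
\bZ_{\theta'}^{-1}\,\bZ_\theta=\bm_{\theta'}^{-1}\,\bP_{\theta'}^{-1}\,\bP_\theta\,\bm_\theta\,.
$$
Up to monomials, this is the transition matrix between two bases of wreath Macdonald polynomials.

The diagonal term in \eqref{tri} was not needed above. At $\sigma_0$ it gives
$$
\Upsilon(T_1)\,\Upsilon(T_2^{-1})^{-1}\,\bP_\lambda\in
\prod_{\square\in\lambda}\frac{1-T_1^{\arm+1}T_2^{-\leg}}{1-T_1^{\arm}T_2^{-\leg-1}}\ s_\lambda+V_{>c_\lambda}
$$
for all $\ell$ and $\theta$. This is a norm formula of the kind conjectured in \cite{OS}; see also \cite{Wen}.

\end{document}
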